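\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\DA}{\mathrm A}
\newcommand{\DB}{\mathrm B}
\newcommand{\DC}{\mathrm C}
\newcommand{\DD}{\mathrm D}
\newcommand{\DE}{\mathrm E}
\newcommand{\DF}{\mathrm F}
\DeclareMathOperator{\ed}{e.d.}
\DeclareMathOperator{\CH}{A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Disjoint Schubert cycles and the bipartite Coxeter element}
\author{Claude}
\date{Autonomous unpublished manuscript}

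\begin{abstract}
We give a short proof of the theorems of Mu\~noz, Occhetta and Sol\'a Conde on
the effective good divisibility of rational homogeneous varieties of classical
type, and on morphisms to these varieties. The lower bound comes from a single
comparison in the Bruhat order, valid for every Weyl group, and its equality
case accounts for the exception in type $\DD$. No induction on the rank and no
computer calculation is needed.
\end{abstract}

\maketitle

\section{Introduction}

We work with irreducible complex projective varieties. The \emph{effective good
divisibility} $\ed(M)$ of a smooth variety $M$ is the largest integer $e$ such
that any two nonzero effective classes in the Chow ring $\CH^\bullet(M)$, with
codimensions adding up to at most $e$, have nonzero product. It was defined in
\cite{MOS20}, as a variant of an invariant of Pan \cite{Pan}.

Its interest lies in the fact that it obstructs morphisms. Tango \cite{Tango}
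proved that every morphism from $\PP^m$ to a Grassmannian of subspaces of
$\PP^n$ is constant when $m>n$. Naldi and Occhetta \cite{NO} replaced $\PP^m$
by any Grassmannian of subspaces of $\PP^m$, by computing the effective good
divisibility of the latter.

Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS} then treated all rational
homogeneous varieties of classical type. Write $\cD(R)$ for the variety given by
a connected Dynkin diagram $\cD$ and a nonempty set $R$ of its nodes, and
$h(\cD)$ for the Coxeter number (Table \ref{tab:cox}). The purpose of this note
is to give a simpler proof of their main results, which are the following.

\begin{table}[h]
\caption{The Coxeter number in the classical types.}\label{tab:cox}
\begin{tabular}{|c||c|c|c|}
\hline
$\cD$ & $\DA_n$ & $\DB_n$, $\DC_n$ & $\DD_n$ ($n\ge4$)\\
\hline
$h(\cD)$ & $n+1$ & $2n$ & $2n-2$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:1}
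If $G/B$ is a complete flag manifold of classical type $\cD$, then
$\ed(G/B)=h(\cD)-1$.
\end{theorem}

\begin{theorem}\label{thm:2}
For $\cD$ of classical type,
\[
\ed(\cD(R))=
\begin{cases}
h(\cD) & \text{if $\cD=\DD_n$ and $R\cap\{1,n-1,n\}=\emptyset$},\\
h(\cD)-1 & \text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:3}
Let $\cD$ be of classical type. If a smooth projective variety $M$ admits a
nonconstant morphism to $\cD(R)$, then $\ed(M)\le\ed(\cD(R))$.
\end{theorem}

\begin{corollary}\label{cor:maps}
If $\cD$ is a proper subdiagram of a diagram $\cD'$ of classical type, then all
morphisms $\cD'(R')\to\cD(R)$ are constant, whatever the markings $R'$ and $R$.
\end{corollary}

The difficulty is in the lower bounds for $\ed(\cD(R))$, of which we know two
proofs. The one in \cite{MOS} is an induction on the rank. It uses explicit
reduced expressions of coset representatives, a classification of the extremal
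pairs of Schubert cycles in type $\DD$, and computer checks in low rank. The
independent proof of Hu, Li and Liu \cite{HLL} goes through the Grassmannians
type by type, using $k$-strict partitions, index sets and quantum cohomology.
They also find the values in the exceptional types, by computer.

Our argument is as follows. We have to show that $u\le w_0v$ in the Bruhat order
whenever $\ell(u)+\ell(v)<h=h(\cD)$. Colour the nodes of $\cD$ alternately with
two colours, and let $c_+$ and $c_-$ be the products of the simple reflections
of each colour. Then $w_0=c_+c_-c_+\cdots=c_-c_+c_-\cdots$, with $h$ factors on
each side. Now $u$ lies below an alternating product with $\ell(u)$ factors, and
$w_0v$ lies above one with $h-\ell(v)$ factors. Since a shorter alternating
product is a subword of a longer one, $u\le w_0v$. When $\ell(u)+\ell(v)=h$, the
same comparison works unless $u$ and $v$ both have a unique reduced expression.
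In type $\DD_n$ these expressions must then be paths joining two ends of the
diagram, and this is where the nodes $1,n-1,n$ come from.

The two expressions of $w_0$ are classical. They go back to Steinberg \cite{St}
(see \cite[Ch.~V, \S6, Exercise~2]{Bou}), and we include a proof. The closest
precedent known to us for our use of them is the result of Dumas and Sanders
\cite[Section~4]{DS} that, outside a few types of low rank, elements of length
at most two belong to every balanced ideal of the Bruhat order. As we recall it,
their proof obtains $w\le w_0w$ from the same expressions. We have not found the
comparison above, or its equality case, in the literature. For the upper bounds
we claim no novelty. They come from Tango's argument with Chern classes, as
developed in \cite{MOS20,NO,HLL}, with even-dimensional quadrics handled
essentially as in \cite{MOS}. We run that argument once, and it serves for all
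three theorems.

\section{Preliminaries}

\subsection{Effective good divisibility}

Let $M$ be a smooth projective variety of positive dimension.

\begin{definition}
A \emph{disjoint pair of total codimension $i+j$} on $M$ consists of nonzero
effective classes $x\in\CH^i(M)$ and $y\in\CH^j(M)$ with $xy=0$.
\end{definition}

Thus $\ed(M)+1$ is the least total codimension of a disjoint pair. A nonzero
effective cycle has positive degree with respect to an ample divisor, so its
class is nonzero.

\subsection{Weyl groups and homogeneous varieties}

Let $G$ be a simple algebraic group, and let $B,B^-$ be opposite Borel
subgroups. The nodes of its Dynkin diagram $\cD$ form the set
$\Delta=\{1,\dots,n\}$, numbered as in \cite{Bou}. In particular the ends of
$\DD_n$ are $1$, $n-1$ and $n$. We write $\alpha_i$ for the simple roots, $s_i$
for the simple reflections, $W$ for the Weyl group, $\ell$ for the length and
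$w_0$ for the longest element. The Coxeter number $h=h(\cD)$ is the order of the
product of all the $s_i$, taken in any order.

We use the following standard facts (see \cite[Chapters 2--4]{BB}).
\begin{itemize}
\item Given a reduced expression of $w$, we have $u\le w$ in the Bruhat order if
and only if it has a subword which is a reduced expression of $u$.
\item The map $w\mapsto w_0w$ reverses the Bruhat order.
\item We have $\ell(ws_i)>\ell(w)$ if and only if the root $w(\alpha_i)$ is
positive. The only element making all simple roots negative is $w_0$.
\item Any two reduced expressions of an element are connected by \emph{braid
moves} $s_is_js_i\cdots\to s_js_is_j\cdots$, where the number of letters on each
side is the order of $s_is_j$. Commutations count as braid moves.
\end{itemize}

For $\emptyset\ne R\subset\Delta$, put $J=\Delta\setminus R$ and
$\cD(R)=G/P_J$, where $P_J\supset B$ is the parabolic subgroup generated by $B$
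and the $s_j$, $j\in J$. So $\cD(\Delta)=G/B$. The projections
$\pi_r:\cD(R)\to\cD(r)$, $r\in R$, embed $\cD(R)$ in $\prod_{r\in R}\cD(r)$. The
fibres of $\pi_r$ are the homogeneous varieties given by the diagram
$\cD\setminus\{r\}$ marked at $R\setminus\{r\}$.

\subsection{Schubert cycles}

Let $W^J$ be the set of $w\in W$ with $\ell(ws_j)>\ell(w)$ for all $j\in J$.
Note that the last letter of a reduced expression of an element of $W^J$ is some
$s_r$ with $r\in R$. For $w\in W^J$, let $\sigma_w\in\CH^{\ell(w)}(\cD(R))$ be
the class of the closure of $B^-wP_J/P_J$. We need three well-known facts.
\begin{enumerate}
\item Every effective class is a nonnegative combination of the $\sigma_w$
\cite{FMSS}.
\item A product of effective classes is effective \cite{Kl}.
\item For $u,v\in W^J$, we have $\sigma_u\sigma_v\ne0$ if and only if
$u\le w_0v$.
\end{enumerate}
For (3), pull back to $G/B$. This is an injective ring homomorphism which sends
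$\sigma_w$ to $\sigma_w$ \cite{BGG}. On $G/B$ the class $\sigma_v$ is
represented by $\overline{Bw_0vB/B}$. Its intersection with
$\overline{B^-uB/B}$ is proper, and is nonempty exactly when $u\le w_0v$
\cite{Ri}.

\begin{lemma}\label{lem:red}
If $\cD(R)$ has a disjoint pair of total codimension $s$, then there exist
$u,v\in W^J$ with $\ell(u)+\ell(v)=s$ and $u\not\le w_0v$.
\end{lemma}

\begin{proof}
Expand the two classes by (1), and let $\sigma_u$ occur in the first and
$\sigma_v$ in the second. By (2) no cancellation can take place in the product,
so $\sigma_u\sigma_v=0$. Now apply (3).
\end{proof}

\section{Effective good divisibility of flag manifolds}

In this section we bound $\ed(\cD(R))$ from above and from below. For complete
flag manifolds of classical type the two bounds agree.

\subsection{Upper bounds}

\begin{proposition}\label{prop:upper}
Let $\cD$ be of classical type, and let $\varphi:M\to\cD(r)$ be a nonconstant
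morphism from a smooth projective variety. If $\cD=\DD_n$ and $2\le r\le n-2$,
then $\ed(M)\le h$. In all other cases $\ed(M)\le h-1$.
\end{proposition}

\begin{proof}
Since $\DD_n(n-1)\simeq\DD_n(n)$, we may assume that $r\ne n-1$ in type $\DD_n$.
Let $V$ be the natural representation. Its dimension $N$ equals $h$ in types
$\DA$ and $\DC$, $h+1$ in type $\DB$, and $h+2$ in type $\DD$. The variety
$\cD(r)$ parametrizes $r$-dimensional subspaces of $V$, isotropic in types
$\DB,\DC,\DD$. The tautological sequence pulls back to
\[
0\to\cS\to V\otimes\cO_M\to\cQ\to0 .
\]
The bundles $\cS^\vee$ and $\cQ$ are globally generated. Hence their Chern
classes are effective, being the classes of degeneracy loci of general sections
\cite[Lemma~5.2, Theorem~5.3]{EH}. The class $c_1(\cS^\vee)=c_1(\cQ)$ is
nonzero, since it is the pullback of an ample class by a nonconstant morphism.

Let $a,b\ge1$ be the largest indices with $c_a(\cS^\vee)\ne0$ and
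$c_b(\cQ)\ne0$. In degree $a+b$, the identity $c(\cS)c(\cQ)=1$ gives
$c_a(\cS^\vee)c_b(\cQ)=0$. Therefore
\[
\ed(M)\le a+b-1 .
\]

In types $\DA$ and $\DC$ we have $a+b\le r+(N-r)=h$, as required. In types $\DB$
and $\DD$, a non-isotropic vector of $V$ gives a nowhere vanishing section of
$\cQ$, so $b\le N-r-1$ and $a+b\le N-1$. This settles type $\DB$, and type
$\DD_n$ for $2\le r\le n-2$.

For $\DD_n(n)$ we have $\cQ\simeq\cS^\vee$, so $a=b\le n-1$ and $a+b\le h$.

There remains the quadric $\DD_n(1)$, of dimension $2n-2=h$. Here $a=1$ and
$c_i(\cQ)=H^i$, where $H$ is the pullback of the hyperplane class. If $\varphi$
is not surjective, then $H^{h}=0$, so $a+b\le h$. If $\varphi$ is surjective,
take two disjoint linear spaces of dimension $n-1$ in the quadric. Their
preimages are disjoint, and by the theorem on the dimension of fibres each has a
component of codimension at most $n-1$. These components give a disjoint pair of
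total codimension at most $h$.
\end{proof}

\subsection{Two reduced expressions of the longest element}

From here until the end of Section \ref{sec:D} we assume $n\ge2$, since Theorems
\ref{thm:1} and \ref{thm:2} are obvious for $\PP^1$. Unless stated otherwise,
$\cD$ may be of any type.

Since $\cD$ is a tree, we can write $\Delta=\Delta_+\sqcup\Delta_-$ so that
adjacent nodes have different \emph{colours} $+$ and $-$. Simple reflections of
the same colour commute. Define the involutions $c_\pm$ and their alternating
products
\[
c_\pm=\prod_{i\in\Delta_\pm}s_i,\qquad
d_k^{\pm}=\underbrace{c_\pm c_\mp c_\pm\cdots}_{k\text{ factors}} .
\]
Fixing an order on $\Delta_+$ and on $\Delta_-$, we also regard $d_k^\pm$ as a
word in the $s_i$.

\begin{lemma}[Steinberg]\label{lem:st}
The words $d_h^+$ and $d_h^-$ are reduced expressions of $w_0$.
\end{lemma}

\begin{proof}
Write $s_j(\alpha_i)=\alpha_i+m_{ij}\alpha_j$ for $i\ne j$, and set $m_{ii}=0$.
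The matrix $(m_{ij})$ is nonnegative and irreducible. By the Perron--Frobenius
theorem there are $x_i>0$ and $\mu$ with $\sum_jm_{ij}x_j=\mu x_i$ for all $i$.
Let $E$ be the space of real linear forms $f$ on the span of the roots such that
$f(\alpha_i)/x_i$ depends only on the colour of $i$. The formulas
\[
c_\pm(\alpha_i)=-\alpha_i\quad(i\in\Delta_\pm),\qquad
c_\pm(\alpha_i)=\alpha_i+\sum_jm_{ij}\alpha_j\quad(i\in\Delta_\mp)
\]
show that $E$ is stable under $f\mapsto f\circ c_\pm$. Take $f\in E$ with
$f(\alpha_i)=x_i$, so that $f$ is positive on the positive roots. For
$d\in\langle c_+,c_-\rangle$ we have $f\circ d\in E$, so the sign of the root
$d(\alpha_i)$ depends only on the colour of $i$. Simple roots of the same colour
are orthogonal. Hence, for each colour $\eps$, either all the $d(\alpha_i)$,
$i\in\Delta_\eps$, are positive and $\ell(dc_\eps)=\ell(d)+|\Delta_\eps|$, or
they are all negative and $\ell(dc_\eps)=\ell(d)-|\Delta_\eps|$.

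Let $k_\pm\ge1$ be the largest $k$ such that the word $d_k^\pm$ is reduced. Right
multiplication by either $c_+$ or $c_-$ shortens $d_{k_\pm}^\pm$: one of them
cancels the last factor, and the other cannot lengthen it, by maximality. So
$d^+_{k_+}=w_0=d^-_{k_-}$. An alternating word with fewer factors has fewer
letters, so $k_+=k_-=:k$.

Finally, $d_l^+=d_l^-$ in $W$ if and only if $(c_+c_-)^l=1$, that is, if and
only if $h$ divides $l$. Thus $k\ge h$. Also
$d_{h+1}^+=c_+d_h^-=c_+d_h^+=d_{h-1}^-$, so the word $d^+_{h+1}$ is not reduced.
Hence $k=h$.
\end{proof}

In particular $d_k^\pm$ is reduced for $k\le h$. For any colours $\eps,\delta$
we get
\begin{align}
d_k^\eps&\le d_l^\delta &&\text{for }0\le k<l\le h,\label{eq:chain}\\
w_0d_k^\delta&=d_{h-k}^{\delta^*} &&\text{for }0\le k\le h,
\text{ where }\delta^*=(-1)^{h-1}\delta.\label{eq:dual}
\end{align}
Indeed, in \eqref{eq:chain} the first word is a subword of the second. For
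\eqref{eq:dual}, write $w_0=d_h^{\delta^*}$. This product ends in $c_\delta$, so
its last $k$ factors cancel against $d_k^\delta$.

\subsection{Proof of Theorem \ref{thm:1}}

A \emph{run} of a word is a maximal block of consecutive letters of the same
colour.

\begin{proposition}\label{prop:key}
Let $u,v\in W$ satisfy $u\not\le w_0v$ (so that $u,v\ne1$). Take any reduced
expressions of $u$ and $v$. Let $p$ and $q$ be their numbers of runs, and $\eps$
and $\delta$ the colours of their first letters. Then
\[
\ell(u)+\ell(v)\ge p+q\ge h,
\]
and if $p+q=h$ then $\eps\ne\delta^*$.
\end{proposition}

\begin{proof}
The first inequality is clear. Suppose that $p+q<h$, or that $p+q=h$ and
$\eps=\delta^*$. The letters of a run commute, so in a reduced expression they
are distinct. After reordering each run, the expression of $u$ is therefore a
subword of $d_p^\eps$. Hence $u\le d_p^\eps$, and likewise $v\le d_q^\delta$. By
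\eqref{eq:chain} and \eqref{eq:dual},
\[
u\le d_p^\eps\le d_{h-q}^{\delta^*}=w_0d_q^\delta\le w_0v,
\]
which is a contradiction.
\end{proof}

Together with Lemma \ref{lem:red}, this gives a lower bound in every type.

\begin{corollary}\label{cor:lower}
For every $\cD$ and $R$, we have $\ed(\cD(R))\ge h-1$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Corollary \ref{cor:lower} gives $\ed(G/B)\ge h-1$. Proposition \ref{prop:upper},
applied to $\pi_1:G/B\to\cD(1)$, gives $\ed(G/B)\le h-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:D}

We now examine the case of equality in Proposition \ref{prop:key}.

\begin{proposition}\label{prop:eq}
If $u\not\le w_0v$ and $\ell(u)+\ell(v)=h$, then each of $u$ and $v$ has a
unique reduced expression. If moreover $\cD$ is simply laced, each of these
expressions lists the nodes of a path in $\cD$, in order and without repetition.
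\end{proposition}

\begin{proof}
By Proposition \ref{prop:key}, for every choice of reduced expressions we have
$p=\ell(u)$, $q=\ell(v)$ and $\eps=-\delta^*$. So the colours alternate in all
reduced expressions of $u$ and of $v$. Keeping the expression of $v$ fixed, we
see that all those of $u$ start with the same colour, and therefore have the
same sequence of colours. But a braid move $s_is_j\cdots\to s_js_i\cdots$ would
put $s_j$ in the position of its neighbour $s_i$, which has the opposite colour.
Hence no braid move applies, and the reduced expression $s_{i_1}\cdots s_{i_p}$
of $u$ is unique. The same argument applies to $v$.

Let $\cD$ be simply laced. The nodes $i_k$ and $i_{k+1}$ are adjacent, since no
commutation applies. Also $i_{k+2}\ne i_k$, since no move
$s_is_js_i\to s_js_is_j$ applies. A walk in a tree that never backtracks is a
path without repeated nodes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
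Apply Proposition \ref{prop:upper} to $\pi_r:\cD(R)\to\cD(r)$ for some $r\in R$.
In type $\DD_n$, choose $r\in\{1,n-1,n\}$ if possible. This shows that
$\ed(\cD(R))$ is at most the stated value. By Corollary \ref{cor:lower}, it
remains to prove that if $\ed(\DD_n(R))=h-1$, then $R$ contains an end of
$\DD_n$.

In that case Lemma \ref{lem:red} gives $u,v\in W^J$ with $u\not\le w_0v$ and
$\ell(u)+\ell(v)=2n-2$. By Proposition \ref{prop:eq}, their reduced expressions
are paths. A path in $\DD_n$ has at most $n-1$ nodes, so both have exactly $n-1$.
Thus the path of $u$ cannot be prolonged, and its last node $r$ is an end of the
diagram. Since $u\in W^J$, we have $r\in R$.
\end{proof}

\begin{remark}
Proposition \ref{prop:eq} also explains why Theorem \ref{thm:1} fails in types
$\DE$ and $\DF$, a fact found by computer in \cite{MOS,HLL}. A path in $\DE_n$
has at most $n-1$ nodes, and $2(n-1)<h$ because $h=12,18,30$ for $n=6,7,8$. In
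$\DF_4$, where $h=12$, the longest reduced words admitting no braid move are
$s_1s_2s_3s_2s_1$ and $s_4s_3s_2s_3s_4$, of length $5<h/2$. So
$\ed(\cD(R))\ge h$ in all these types. The exact values, which our method does
not give, are in \cite{HLL}.
\end{remark}

\section{Morphisms to rational homogeneous varieties}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $\varphi:M\to\cD(R)$ be nonconstant. Then $\pi_r\circ\varphi$ is nonconstant
for some $r\in R$, and Proposition \ref{prop:upper} yields
\begin{equation}\label{eq:crude}
\ed(M)\le h(\cD)-1\ \text{ in types }\DA,\DB,\DC,\qquad
\ed(M)\le h(\cD)\ \text{ in type }\DD .
\end{equation}
By Theorem \ref{thm:2} this is the required inequality, unless $\cD=\DD_n$ and
$R$ contains an end $t$ of the diagram. In that case we must show that
$\ed(M)\le2n-3$.

If $\pi_t\circ\varphi$ is nonconstant, this is Proposition \ref{prop:upper}.
Otherwise $\varphi$ is a nonconstant morphism to a fibre of $\pi_t$. This fibre
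is a rational homogeneous variety of type $\DA_{n-1}$ or $\DD_{n-1}$, where
$\DD_3$ is read as $\DA_3$. Applying \eqref{eq:crude} to the fibre gives
$\ed(M)\le\max\{n-1,\,2n-4\}<2n-3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:maps}]
If $\cD$ is disconnected, then $\cD(R)$ is a product, so we may assume that
$\cD$ is connected. It is then of classical type, and $h(\cD)\le h(\cD')-1$ by
Table \ref{tab:cox}. If $\cD$ is of type $\DD$, then so is $\cD'$, and
$h(\cD)\le h(\cD')-2$. In every case Theorem \ref{thm:2} gives
$\ed(\cD(R))\le h(\cD')-2<\ed(\cD'(R'))$, and Theorem \ref{thm:3} applies.
\end{proof}

\end{document}
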